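# On the third-order laws open to anisotropic turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isotropy fixes the ratio $S_{1,2}/S_{3,0}$ of the mixed and longitudinal third-order structure functions at $1/3$. Kurien and Sreenivasan measured a larger ratio in a flow obeying the four-fifths law, and Yakhot attributed this heuristically to the pressure. This letter determines all inertial-range third-order laws that homogeneous, stationary solutions of the forced three-dimensional Navier–Stokes equations can have. One linear equation is necessary and sufficient. In particular, the measured ratio is compatible with the four-fifths law in every direction, and no exact third-order law involves only finitely many directions.

---

Let $\Delta u=u(x+r)-u(x)$, with the displacement $r$ along the $x_1$-axis. In the inertial range of homogeneous and isotropic turbulence, Kolmogorov's theory [1] gives

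$$S_{3,0}\equiv\langle(\Delta u_1)^3\rangle=-\tfrac45\mathcal E r,\qquad S_{1,2}\equiv\langle\Delta u_1(\Delta u_2)^2\rangle=\tfrac13S_{3,0},\qquad S_{0,3}\equiv\langle(\Delta u_2)^3\rangle=0, \tag{1}$$

where $\mathcal E$ is the mean dissipation rate.

In the atmospheric boundary layer, Kurien and Sreenivasan [2] found the first relation well satisfied and the second-order statistics nearly isotropic. Yet $S_{1,2}/S_{3,0}$ stayed near $0.42$, and $S_{0,3}$ was about $0.1\,S_{3,0}$. Yakhot [3], who quotes the ratio as $0.43$, recovered it by adding constant pressure terms to the isotropic equations. His argument is heuristic. Those equations omit angular derivatives as large as the added terms, and no flow with the proposed statistics is exhibited.

Without isotropy, the known exact laws are Monin's divergence law [4], its tensor form [5], and averages over directions [6–9]. These leave the anisotropic part undetermined [10, 11]. To our knowledge it has been open whether the Navier–Stokes equations restrict that part any further. We prove that they do not.

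From now on $r$ is a vector. A *flow* is a statistically homogeneous and stationary smooth solution of

$$\partial_tu+u\cdot\nabla u+\nabla p=\nu\nabla^2u+f,\qquad\nabla\cdot u=0$$

in $\mathbb R^3$, for which $u,p,f$ and their derivatives have finite third moments. Put

$$S_{ijk}=\langle\Delta u_i\Delta u_j\Delta u_k\rangle,\qquad D_{ij}=\langle\Delta u_i\Delta u_j\rangle,\qquad F_{ij}=\langle\Delta u_i\Delta f_j+\Delta u_j\Delta f_i\rangle,$$

and $\mathcal E_{ij}=\nu\langle\partial_ku_i\partial_ku_j\rangle$. Multiplying the equation for $\Delta u$ by $\Delta u$ and averaging gives the balance of Ref. [5]:

$$\partial_kS_{ijk}=-4\mathcal E_{ij}+\partial_iq_j+\partial_jq_i+2\nu\nabla^2D_{ij}+F_{ij}, \tag{2}$$

$$q_i=2r_j\langle p\,\partial_ju_i\rangle-\langle p(x)[u_i(x+r)-u_i(x-r)]\rangle. \tag{3}$$

Here $\partial_jq_i=-\langle\Delta u_i\,\Delta\partial_jp\rangle$ and $\nabla\cdot q=0$. We call $\partial_iq_j+\partial_jq_i$ the *strain* of $q$.

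A *cascade* of rate $\mathcal E>0$ is a family of flows with $\nu\to0$, possibly along a sequence, such that

$$\nu\langle|\nabla u|^2\rangle\to\mathcal E,\qquad\nu\langle|u|^2\rangle\to0,\qquad\lim_{\rho\to0}\limsup_{\nu\to0}\sup_{|r|\le\rho}|F|=0. \tag{4}$$

The second condition is the weak anomalous dissipation of Ref. [8]. The third says that the force drops out of (2) at small scales. Let $\Sigma(r)$ be a continuous, odd, symmetric tensor field of rank three, homogeneous of degree one. It is the *law* of the cascade if

$$\lim_{\rho\to0}\limsup_{\nu\to0}\ \rho^{-1}\sup_{|r|\le\rho}|S-\Sigma|=0. \tag{5}$$

For a symmetric matrix $R$ and a vector $a$, write $(R\vee a)_{ijk}=R_{ij}a_k+R_{ik}a_j+R_{jk}a_i$. Then (1) is the law $K=-\frac4{15}\mathcal E\,I\vee r$. Below, "isotropic" means invariant under SO(3).

**Theorem 1.** *$\Sigma$ is the law of some cascade of rate $\mathcal E$ if and only if, for some vector distribution $q$,*

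$$\partial_k\Sigma_{ijk}=-\tfrac43\mathcal E\delta_{ij}+\partial_iq_j+\partial_jq_i,\qquad\nabla\cdot q=0. \tag{6}$$

*The cascade can then be chosen in any one of the following ways.*

*(a) Each derivative of the force is bounded uniformly in $\nu$, and all even-order velocity moments are isotropic.*

*(b) The force is bounded as in (a), and each flow is a single solution, periodic in space and time. The brackets are space-time averages, and the periods depend on $\nu$.*

*(c) The mean energy is bounded uniformly in $\nu$, and all even-order velocity moments are isotropic.*

Necessity is a restatement of the known balance. By Saint-Venant's theorem for distributions [12], a symmetric tensor is the strain of a solenoidal field exactly when its trace vanishes and its curl, taken on both indices, vanishes. Both conditions survive distributional limits. By (2), they hold for

$$\partial_kS_{ijk}+\tfrac43\mathcal E_{ll}\delta_{ij}-2\nu\nabla^2D_{ij}-F_{ij},$$

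because the traceless part of $\mathcal E_{ij}$ is the strain of a linear solenoidal field. Set $r=\rho y$, and let $\nu\to0$ and then $\rho\to0$. Since $\nu|D|\le4\nu\langle|u|^2\rangle$, relations (4) and (5) give (6).

The new part is sufficiency. For $0<\zeta<3$, let $\mathcal Z_\zeta$ be the space of continuous, odd, symmetric rank-three fields $Z$, homogeneous of degree $\zeta$, such that $\partial_kZ_{ijk}$ is the strain of a solenoidal field. We use the maximum norm on the unit sphere. Equation (6) says that $\Sigma-K\in\mathcal Z_1$. We first show that steady Euler flows produce all of $\mathcal Z_\zeta$.

**Theorem 2.** *For every $Z\in\mathcal Z_\zeta$ there is a homogeneous ensemble of smooth, periodic, steady Euler flows, with uniformly bounded velocity and isotropic even-order moments, such that as $r\to0$*

$$S=Z+o(|r|^\zeta),\qquad\langle|\Delta u|^2\rangle=o(|r|^{2\zeta/3}),\qquad\langle|\Delta u|^3\rangle=O\big(|r|^\zeta\log(1/|r|)\big). \tag{7}$$

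*The logarithm is absent if $Z$ involves only finitely many SO(3) sectors.*

Let $U$ be a rotated copy of a smooth steady Euler flow whose period in each coordinate is a multiple of $2\pi$. Its space-averaged tensor satisfies $|S^U(r)|\le C\min(1,|r|^3)$. Therefore

$$MU(r)=\int_0^\infty\lambda^\zeta S^U(r/\lambda)\,\frac{d\lambda}{\lambda} \tag{8}$$

converges locally uniformly, and by (2) it lies in $\mathcal Z_\zeta$. Multiplying $U$ by a real number $c$ gives another steady flow and multiplies $MU$ by $c^3$. Hence the finite sums of fields $MU$ form a rotation-invariant linear space $\mathcal M$. The main step is to prove that $\mathcal M$ is dense in $\mathcal Z_\zeta$.

For a unit vector $a$, let $r_\perp$ be the projection of $r$ on the plane $a^\perp$. A *profile* is an odd function $G$ on this plane, homogeneous of degree $\zeta$ and smooth away from $0$.

**Lemma 1.** *For every $a$ and every profile $G$, the fields $a^{\otimes3}G(r_\perp)$ and $(I\vee a)\,G(r_\perp)$ lie in the closure of $\mathcal M$.*

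*Proof.* Take $a=e_3$ and $y=(x_1,x_2)$. Choose $\varphi\in C_c^\infty(0,\infty)$ with $\int\varphi(s)\,ds/s=1$, and put $W(y)=G(y)\varphi(|y|)$. The field $We_3$ is a steady jet, a Mikado flow in the sense of Ref. [13].

Choose $0\le\beta\in C_c^\infty(0,1)$ with $\int\beta(|y|)^2dy=1$. Let $w$ be $\eta^{-1}\beta(|y|/\eta)$ times either $e_3$ or the azimuthal unit vector $e_\phi$. The first choice is a thin jet. The second is a thin circular vortex, whose pressure is constant for $|y|>\eta$. The matrix $R=\int w\otimes w\,dy$ equals $e_3\otimes e_3$ in the first case and $\frac12(I-e_3\otimes e_3)$ in the second.

For small $\eta$, the supports of $w$ and $W$ are disjoint. Then $w+sWe_3$, repeated with a large period $L$, is a steady Euler flow for every real $s$. Its transform (8) is a cubic polynomial in $s$, so each coefficient belongs to $\mathcal M$.

Let $W_L$ be the periodized $W$. Since $wW_L=0$, the coefficient of $s$ in $L^2S^U$ is

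$$\Big(\int w\otimes w\,[W_L(y+r_\perp)-W_L(y-r_\perp)]\,dy\Big)\vee e_3 .$$

These fields are uniformly bounded and vanish for $|r_\perp|$ below a fixed constant. As $\eta\to0$ they converge uniformly to $2W_L(r_\perp)\,R\vee e_3$. Also, $W_L=W$ for $|y|<L/2$. So when $\eta\to0$ and then $L\to\infty$, their transforms converge uniformly on the sphere to $2G(r_\perp)\,R\vee e_3$. Linear combinations of the two choices of $R$ give the lemma. ∎

The next lemma is a homogeneous analogue of the description of the kernel of the tensor ray transform [14]. That description does not apply directly to the singular fields needed here, so we give a proof.

**Lemma 2.** *Let $m=1$ or $3$. Let $V$ be an odd symmetric field of rank $m$, homogeneous of degree $\zeta$, and smooth and divergence-free for $r\ne0$. Then $V$ is a limit of finite sums of fields $a^{\otimes m}G(r_\perp)$.*

*Proof.* Otherwise the Hahn–Banach theorem gives a symmetric-tensor-valued measure $\mu$ on the sphere that annihilates all these fields but not $V$. We may take $\mu$ odd. After averaging over small rotations with a smooth weight, we may also take it smooth. Put $T(x)=|x|^{-\zeta-3}\mu(x/|x|)$.

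Let $W\in C_c^\infty(a^\perp\setminus\{0\})$ be odd. Then $G(y)=\int_0^\infty s^{-\zeta-1}W(sy)\,ds$ is a profile, and polar coordinates give

$$\int_{\mathbb R^3}T\cdot a^{\otimes m}\,W(x_\perp)\,dx=\int_{S^2}\mu\cdot a^{\otimes m}\,G=0 .$$

The function $\int T(y+ta)\cdot a^{\otimes m}dt$ is odd in $y\in a^\perp\setminus\{0\}$, so it vanishes. Thus the ray transform of $T$ is zero on every line that misses the origin.

Take a plane with normal $n$ that misses the origin. On it, $T$ is smooth and integrable together with its derivatives. By the Fourier slice theorem, its planar Fourier transform satisfies $\hat T(k)\cdot(n\times k)^{\otimes m}=0$. Hence

$$(n\times\nabla)_{i_1}\cdots(n\times\nabla)_{i_m}T_{i_1\dots i_m}(x)=0\qquad\text{whenever }n\cdot x\neq0 .$$

Let $\mathcal C$ denote the curl taken on every index. The left side is $\mathcal CT\cdot n^{\otimes m}$, and $\mathcal CT$ is symmetric. So $\mathcal CT=0$ away from the origin.

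We next write $V$ as a curl, by Poincaré's homotopy formula. Let $\Psi$ be obtained by applying $x\times$ to every index of $V$. For a solenoidal vector field $X$ of degree $s$ we have $\nabla\times(x\times X)=-(s+2)X$. Because $V$ is symmetric, applying $x\times$ to some indices leaves it divergence-free in the others. Treating one index at a time gives $\mathcal C\Psi=cV$, where $c=-(\zeta+2)$ for $m=1$ and $c=-(\zeta+2)(\zeta+3)(\zeta+4)$ for $m=3$.

The operator $\mathcal C$ is formally self-adjoint. Therefore

$$c\,T\cdot V=T\cdot\mathcal C\Psi-\Psi\cdot\mathcal CT=\nabla\cdot\Gamma,$$

with $\Gamma$ homogeneous of degree $-2$. Such a field has the same flux through all spheres about the origin. Integrating over $1<|x|<2$ gives $c\log2\int_{S^2}\mu\cdot V=0$, a contradiction. ∎

*Density of $\mathcal M$.* Let $Z\in\mathcal Z_\zeta$, with solenoidal field $q$. Since the strain is even, we may take $q$ odd. The field $(r\cdot\nabla-\zeta)q$ is odd and has zero strain, so it equals $\omega\times r$ for a constant vector $\omega$. If $\zeta\ne1$, subtracting $\omega\times r/(1-\zeta)$ makes $q$ homogeneous.

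The case $\zeta=1$ needs one more step, because $q$ can contain a term $\log|r|\,\omega\times r$. Here $\omega=\omega(Z)$ does not depend on the choice of $q$, is linear in $Z$, and rotates with $Z$. We compute it for $Z=MU$.

Write (3) as $q^U=Br+\tilde q$, where $B_{ij}=2\langle p\,\partial_jU_i\rangle$ and $\tilde q$ is periodic. Note that $q^U=O(|r|^3)$ near zero. Averaging (2) over a period in $r$ shows that $B$ is antisymmetric, so $q^U$ and $\tilde q$ have the same strain. A solenoidal field for $MU$ is therefore

$$\hat q(r)=\int_0^1\tilde q(r/\lambda)\,d\lambda+\int_1^\infty q^U(r/\lambda)\,d\lambda .$$

It satisfies $\hat q(sr)/s=\hat q(r)+Br\log s$, and so $\omega(MU)\times r=Br$.

Take for $U$ an array of circular vortices with swirl speed $\beta(|y|)\ge0$. Then $\nabla p=|y|^{-1}\beta^2e_\rho$, where $e_\rho=y/|y|$, and

$$B=-2\big\langle|y|^{-1}\beta^3\,e_\phi\otimes e_\rho\big\rangle\ne0 .$$

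Hence $\omega$ maps $\mathcal M$ onto $\mathbb R^3$. After subtracting an element of $\mathcal M$ from $Z$, we may assume that $q$ is homogeneous in this case too.

Now average $Z$ and $q$ over small rotations with a smooth weight. This changes $Z$ arbitrarily little and makes both fields smooth for $r\neq0$. The divergence of $I\vee q$ is the strain of $q$, so $Z-I\vee q$ is divergence-free. Apply Lemma 2 to this field with $m=3$, and to $q$ with $m=1$. By Lemma 1, $Z$ lies in the closure of $\mathcal M$. ∎

*Proof of Theorem 2.* Write $Q\cdot$ for the action of a rotation $Q$. The projection on the sectors $\ell\le J$ is $\Pi=\int\kappa(Q)\,Q\cdot\,dQ$, where $\kappa$ is a real combination of characters and $dQ$ is the Haar probability measure. Its range is finite-dimensional, so $\Pi\mathcal M$ is closed. By density, every $Y=\Pi Y\in\mathcal Z_\zeta$ can be written exactly as $Y=\Pi\sum_{n=1}^NMU_n$.

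Choose $n$ and $Q$ uniformly and independently. Choose a sign $\sigma$ with conditional mean $\kappa(Q)/\|\kappa\|_\infty$. Let $v$ be the flow $\sigma(N\|\kappa\|_\infty)^{1/3}\,Q\cdot U_n$, translated uniformly over a period. Then the ensemble tensor of $v$ has transform $Mv=Y$. The even-order moments of $v$ do not depend on $\sigma$, so they are isotropic.

By the Peter–Weyl theorem, $Z=\sum_{m\ge1}Y_m$, where each $Y_m\in\mathcal Z_\zeta$ has finitely many sectors and $\sum\|Y_m\|<\infty$. Let $v_m$ be the corresponding random flows. Choose constants $C_m\ge1$ with $(|v_m|+|\nabla v_m|)^3\le C_m$, and put

$$\Lambda(\lambda)=1+|\log\lambda|,\qquad\chi_m(\lambda)=\min\big(1,\ 2^{-m}C_m^{-1}\log_+(1/\lambda)\big).$$

Pick $m$ with probability $2^{-m}$. Independently pick $\lambda\in(0,1)$ with distribution $2\Lambda^{-3}d\lambda/\lambda$. The ensemble is

$$u(x)=\big(2^{m-1}\chi_m(\lambda)\,\lambda^\zeta\Lambda^3\big)^{1/3}\,v_m(x/\lambda). \tag{9}$$

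Every realization is a steady Euler flow, and the even-order moments are isotropic. With $e=r/|r|$,

$$|r|^{-\zeta}S(r)=\sum_m\int_0^\infty\chi_m(|r|t)\,t^{\zeta-1}S^{v_m}(e/t)\,dt .$$

As $r\to0$, the $m$th term tends uniformly to $Y_m(e)$. We have $|S^{v_m}(e/t)|\le8C_m\min(1,t^{-3})$ and $|\chi_m(|r|t)-\chi_m(|r|)|\le2^{-m}C_m^{-1}|\log t|$. So this term is bounded by $\|Y_m\|+C2^{-m}$, which is summable. This proves the first relation in (7).

Next, (9) gives $(|u|+\lambda|\nabla u|)^3\le\lambda^\zeta\Lambda^4$. In particular $u$ is bounded. For $s=2,3$ and $|r|\le1$,

$$\langle|\Delta u|^s\rangle\le C\int_0^1\lambda^{s\zeta/3}\Lambda^{4s/3-3}\min(1,|r|/\lambda)^s\,\frac{d\lambda}\lambda\le C|r|^{s\zeta/3}\Lambda(|r|)^{4s/3-3}.$$

This proves the other two relations. If $Z$ has finitely many sectors, take $Y_1=Z$ and $v_m=0$ for $m>1$. The bound $\chi_1\le1$ then replaces $\Lambda^4$ by $C\Lambda^3$ and removes the logarithm. ∎

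The ensemble (9) carries no energy flux. We supply the flux with an isotropic cascade. Every such cascade has the law $K$, by the classical argument [1, 8], which we recall to check (5).

Let $P(s)=S_{3,0}+2S_{1,2}$ at $|r|=s$. Integrating the trace of (2) over a ball gives

$$P=-\tfrac43\mathcal E_{ii}s+2\nu\,\partial_sD_{ii}+O\Big(s\sup_{|r|\le s}|F|\Big).$$

Here $\nu|\partial_sD_{ii}|\le4(\nu\langle|u|^2\rangle\,\mathcal E_{ii})^{1/2}\to0$. The kinematic relation $6S_{1,2}=\partial_s(sS_{3,0})$ gives $S_{3,0}=3s^{-4}\int_0^st^3P(t)\,dt$. Thus (5) holds with $\Sigma=K$.

A cascade with uniformly smooth forcing can be written down explicitly. As in Ref. [15], the third velocity component is a passive scalar. The recurrence below is of the type used in Ref. [16]. Let $\theta$ be the smooth, periodic, mean-zero solution of

$$-\sin x_2\,\partial_1\theta=\nu\nabla^2\theta+\cos x_1 .$$

It has the form $\theta=\sum_{n\in\mathbb Z}h_n\cos(x_1+nx_2)$, with

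$$\tfrac12(h_{n+1}-h_{n-1})+\nu(1+n^2)h_n=\delta_{n0}. \tag{10}$$

Uniqueness gives $h_{-n}=(-1)^nh_n$, so $h_1+\nu h_0=1$. Multiplying (10) by $h_n$ and summing gives

$$\nu\sum_{n\in\mathbb Z}(1+n^2)h_n^2=h_0,\qquad h_{m-1}h_m=2\nu\sum_{n\ge m}(1+n^2)h_n^2\quad(m\ge1). \tag{11}$$

If one of the last sums vanished, (10) would give $h_0=h_1=0$, which is impossible. So all $h_n$ with $n\ge0$ have the same sign, and it is positive. By (10), $h_{n+1}<h_{n-1}$ for $n\ge1$. Thus $h_n\le\bar h=\max(h_0,h_1)$.

Let $N=\lfloor c\nu^{-1/3}\rfloor$, with $c$ a small constant and $\nu$ small. For $0\le n\le N$ of the parity that attains $\bar h$, (10) gives $h_n\ge\bar h(1-C\nu N^3)\ge\bar h/2$. Then (11) gives $h_0h_1\ge c'\bar h^2$. Since $h_1+\nu h_0=1$, both $h_0$ and $h_1$ are bounded above and below by positive constants. Moreover,

$$\sum h_n^2\le(2N+1)\bar h^2+h_0/(\nu N^2)=O(\nu^{-1/3}).$$

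With $\gamma=(2\mathcal E/h_0)^{1/2}$, the fields

$$u=(-\sin x_2,\,0,\,\gamma\theta),\qquad p=0,\qquad f=(-\nu\sin x_2,\,0,\,\gamma\cos x_1) \tag{12}$$

form a steady Navier–Stokes solution. Its dissipation rate is $\mathcal E+\nu/2$ and its energy is $O(\nu^{-1/3})$. The only nonzero components of $F$ are $F_{33}=4\mathcal E(1-\cos r_1)$ and $F_{11}=2\nu(1-\cos r_2)$. A uniformly random translation and rotation turn (12) into an isotropic cascade.

*Sufficiency in Theorem 1.* Fix $0<\delta<1$, and take the ensemble (9) for $Z=(\Sigma-K)/\delta$. Replace $u$ by zero whenever $m>N_\nu$ or $\lambda<1/N_\nu$, and add the force $f=-\nu\nabla^2u$. The result solves the Navier–Stokes equations.

For fixed $N_\nu$, each derivative of $u$ is bounded. So if $N_\nu\to\infty$ slowly enough, then $\nu|\nabla u|^2$, the force and all its derivatives tend uniformly to zero. The velocity is bounded and is altered with vanishing probability, so $S$ converges uniformly to its value for (9).

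Use this flow with probability $\delta$. With probability $1-\delta$, use any isotropic cascade of rate $\mathcal E/(1-\delta)$. The mixture satisfies (4), has the law $K+\delta Z=\Sigma$, and has isotropic even-order moments. Taking (12) as the isotropic cascade proves (a).

For (c), we use Theorem 1.3 of Cheskidov [17]. It provides smooth time-periodic solutions on a torus, along a sequence $\nu\to0$, with fixed mean energy and with dissipation tending to any prescribed positive number. Their forces converge in $C(\mathbb R;L^2)$. Hence $\langle|\Delta f|^2\rangle\to0$ as $r\to0$, uniformly in $\nu$, and (4) holds. Translate these solutions in space and time and rotate them at random, and use them in place of (12).

For (b), fix $\nu$ in construction (a). The quantities in (4) and (5), for $|r|\le1$, are averages of continuous functions of rotations, scales and amplitudes, which range over compact sets. With an error below $\nu$, we can therefore pass to a finite mixture whose members have rational total rotations and rational scales. These members have a common spatial period.

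Run them one after another, each for a fraction of time equal to its probability, and repeat periodically. Switch an Euler member on and off by a factor $\chi(t)$, with pressure factor $\chi^2$. For a copy of (12), switch on the shear first and $\theta$ afterwards, and switch them off in the reverse order. In each case the force consists of the old terms multiplied by switching factors, plus $\chi'$ times a fixed smooth field.

Make the ramps so slow that the new term and its first $\lfloor1/\nu\rfloor$ derivatives are below $\nu$. Then make the plateaus so long that the ramps change the averages by less than $\nu$. This proves (b). ∎

We return to the experiment. For a symmetric traceless matrix $A$, set

$$\Sigma=K+A\vee r-I\vee(Ar). \tag{13}$$

The divergence of the added term is $5A-2A=3A$, so (6) holds with $q=\frac32Ar$. Its contraction with $r\otimes r\otimes r$ vanishes identically. Thus *the four-fifths law holds exactly in every direction*, while along the $x_1$-axis

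$$S_{1,2}=\big(-\tfrac4{15}\mathcal E+A_{22}-A_{11}\big)|r|,\qquad S_{0,3}=-3A_{12}|r|. \tag{14}$$

Take $A_{11}=-A_{22}=\frac{29}{750}\mathcal E$ and $A_{12}=\frac2{75}\mathcal E$. Then $S_{1,2}/S_{3,0}=0.43$ and $S_{0,3}/S_{3,0}=0.1$.

In the flows of Theorem 1(a) the dissipation tensor is isotropic, so $3A$ is the pressure term of (2). Its diagonal is $(0.116\,\mathcal E,\,-0.116\,\mathcal E,\,0)$. This is the two-component exchange proposed in Ref. [3], now realized by Navier–Stokes solutions, and the approximate cancellation found there in $S_{3,0}$ has become exact. By (7), a two-thirds law in the isotropic cascade, if it has one, survives in the mixture. So does the second-order ratio $4/3$.

There is also a converse. Suppose $\Sigma$ is linear in $r$ and obeys the four-fifths law in every direction. Put $Z=\Sigma-K$ and $E_{ij}=\partial_kZ_{ijk}$. The Laplacian of the identity $Z_{ijk}r_ir_jr_k=0$ gives $Z_{iik}r_k=-E_{ij}r_ir_j$. So along the $x_1$-axis

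$$\Sigma_{122}+\Sigma_{133}=-\big(\tfrac8{15}\mathcal E+E_{11}\big)|r|. \tag{15}$$

Under these two assumptions, the mixed structure functions measure the combined anisotropy of pressure and dissipation.

Data from one direction cannot establish this mechanism. Take $Z_{122}=\alpha r_1$ and $Z_{222}=\alpha'r_1-\alpha r_2$, with all other independent components zero. This field is divergence-free. It gives arbitrary $S_{1,2}$ and $S_{0,3}$ along the $x_1$-axis, with $S_{3,0}$ unchanged and no pressure term.

More generally, *any values of $\Sigma$ in finitely many pairwise non-parallel directions are compatible with any $\mathcal E>0$.* For an open set of $a$, these directions have nonzero, pairwise non-parallel projections on $a^\perp$. So there is a profile $G$ equal to one at a chosen projection and zero at the others. The field $a^{\otimes3}G(r_\perp)$ is divergence-free, and the tensors $a^{\otimes3}$ from an open set span all symmetric rank-three tensors. Theorem 1 then gives the claim. Finite angle averages, such as those of Ref. [9], are therefore not exact for all flows.

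The equations do not fix the anisotropic third-order exponents either. Let $H_\ell$ be a nonzero homogeneous harmonic polynomial of degree $\ell\ge1$, and set

$$q=|r|^{\zeta-\ell}\,r\times\nabla H_\ell\quad(\ell\text{ odd}),\qquad q=\nabla\times\big(|r|^{\zeta+1-\ell}\,r\times\nabla H_\ell\big)\quad(\ell\text{ even}).$$

Then $I\vee q$ is a nonzero element of $\mathcal Z_\zeta$ in the sector $\ell$. The mixture above makes it the leading anisotropic part of $S$. So in each anisotropic sector every exponent $0<\zeta<3$ occurs.

In the general construction, the anisotropic eddies are maintained by a force that vanishes with $\nu$ but has small-scale content. For the measured third-order values this can be avoided. Consider (12) alone, whose force contains only wavenumber one.

Shifts by $\pi$ in $x_1$ and $x_2$ show that only $S_{133}$ and its permutations survive. The mean of $S_{133}$ over $r_1$ is zero, because the shift in $x_2$ reverses $u_1$ and preserves the $x_1$-average of $\theta^2$. Integrating the $33$ component of (2) in $r_1$ gives

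$$S_{133}=-4\mathcal E\sin r_1\Big(1-\sum_n\pi_n\cos nr_2\Big),\qquad\pi_n=\nu(1+n^2)h_n^2/h_0 .$$

The $\pi_n$ sum to one, and each tends to zero with $\nu$. Rotate the flow by a random $Q$ with a continuous density, and put $a=Qe_3$, $b=Qe_1$. The averaged sum tends to zero uniformly for $|r|\le1$: use the Riemann–Lebesgue lemma away from $r=0$, and the factor $\sin r_1$ near it. The law is the mean of $-4\mathcal E\,(b\cdot r)\,(a\otimes a)\vee b$.

The values $S_{3,0}=-\frac45\mathcal E|r|$, $S_{1,2}=0.43\,S_{3,0}$ and $S_{0,3}=0.1\,S_{3,0}$ then require

$$\big\langle\big(a_1^2b_1^2,\ \ a_2^2b_1^2+2a_1a_2b_1b_2,\ \ a_2^2b_1b_2\big)\big\rangle=\big(\tfrac1{15},\ 0.086,\ \tfrac1{150}\big).$$

The four orientations

$$(a,b)=(e_1,e_3),\quad(e_2,e_1),\quad\tfrac1{\sqrt2}(e_1-e_3,\,e_1+e_3),\quad\tfrac1{\sqrt2}(e_2-e_1,\,e_1+e_2)$$

give the points $(0,0,0)$, $(0,1,0)$, $(\frac14,0,0)$ and $(\frac14,-\frac14,\frac14)$. The required point is interior to this tetrahedron, with weights about $0.64$, $0.09$, $0.24$ and $0.03$. So a continuous density concentrated near the four orientations attains it exactly.

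These results describe what the equations allow. They do not say what a boundary layer selects. Our flows have no wall and are not claimed to be stable or typical. In the general construction, the anisotropic range may widen only slowly as $\nu\to0$. The energy is not uniformly bounded in (a) and (b), and the force is not claimed to be uniformly smooth in (c). Within the class of cascades, however, the description is complete: any further restriction on the third-order law, including a return to isotropy, needs a hypothesis beyond the Navier–Stokes equations, homogeneity, stationarity and (4).

**References**

1. A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **32**, 19 (1941).
2. S. Kurien and K. R. Sreenivasan, Phys. Rev. E **64**, 056302 (2001).
3. V. Yakhot, arXiv:nlin/0206038 (2002).
4. A. S. Monin and A. M. Yaglom, *Statistical Fluid Mechanics*, Vol. 2 (MIT Press, 1975).
5. R. J. Hill, J. Fluid Mech. **468**, 317 (2002).
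6. Q. Nie and S. Tanveer, Proc. R. Soc. Lond. A **455**, 1615 (1999); J. Duchon and R. Robert, Nonlinearity **13**, 249 (2000); G. L. Eyink, Nonlinearity **16**, 137 (2003).
7. M. Novack, Nonlinearity **37**, 095002 (2024); T. D. Drivas, arXiv:2601.09619 (2026).
8. J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, Commun. Math. Phys. **367**, 1045 (2019).
9. M. A. Taylor, S. Kurien and G. L. Eyink, Phys. Rev. E **68**, 026310 (2003).
10. I. Arad, V. S. L'vov and I. Procaccia, Phys. Rev. E **59**, 6753 (1999); L. Biferale and I. Procaccia, Phys. Rep. **414**, 43 (2005).
11. J. J. Podesta, M. A. Forman and C. W. Smith, Phys. Plasmas **14**, 092305 (2007).
12. J. J. Moreau, J. Math. Anal. Appl. **72**, 760 (1979).
13. S. Daneri and L. Székelyhidi Jr., Arch. Ration. Mech. Anal. **224**, 471 (2017).
14. V. A. Sharafutdinov, *Integral Geometry of Tensor Fields* (VSP, 1994).
15. E. Bruè and C. De Lellis, Commun. Math. Phys. **400**, 1507 (2023).
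16. L. D. Meshalkin and Ya. G. Sinai, J. Appl. Math. Mech. **25**, 1700 (1961).
17. A. Cheskidov, arXiv:2311.04182 (2023).
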